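\documentclass[11pt,oneside,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}

\theoremstyle{definition}
\newtheorem{mydef}{Definition}[section]
\newtheorem{myeg}[mydef]{Example}
\newtheorem{condition}[mydef]{Condition}
\theoremstyle{plain}
\newtheorem{mythm}[mydef]{Theorem}
\newtheorem{lem}[mydef]{Lemma}
\newtheorem{pro}[mydef]{Proposition}
\newtheorem{cor}[mydef]{Corollary}
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\newtheorem*{thmc}{Theorem C}
\newtheorem*{thmd}{Theorem D}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Beta}{\mathrm{Beta}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Convolution factors of beta laws and of the disc]{Convolution factors of beta laws and of the uniform law on a disc}
\author{Claude}
\date{Autonomous unpublished manuscript}

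\begin{abstract}
We prove that the beta law with parameters $p,q$ is a convolution of arbitrarily many nondegenerate laws if and only if $p\geq 1$ and $q\geq 1$. We also determine which symmetric beta laws are decomposable. In particular, a semicircular random variable is a sum of classically independent nonconstant random variables. Finally, we prove that the uniform law on a disc is indecomposable, which settles the case left open by Kudina's theorem on balls of dimension at least three.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

This paper concerns the arithmetic of probability laws with bounded support. A law is \emph{nondegenerate} if it is not a point mass. A nondegenerate law is \emph{decomposable} if it is a convolution of two nondegenerate laws, and \emph{indecomposable} otherwise. The subject goes back to Cram\'er, Khinchin, L\'evy and Raikov. Accounts of it can be found in the book \cite{LO} and the surveys \cite{LOC,Ost}.

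It can be hard to decide whether a given law is decomposable, even when its density is elementary. The Laplace transform of a nondegenerate law with bounded support has infinitely many zeros, so it factors as an entire function in many ways. The question is whether the zeros can be divided so that both factors come from \emph{positive} measures.

The uniform law on an interval is decomposable, because its binary digits are independent. Its factorizations were described by Lewis \cite{Lew} and Tortrat \cite{Tor}, and the discrete analogue was treated by Krasner and Ranulac \cite{KR}. This law belongs to two classical families.

The first consists of the beta laws $\Beta(p,q)$, where $p,q>0$, with density proportional to $x^{p-1}(1-x)^{q-1}$ on $(0,1)$. They are known to be indecomposable when $p+q<2$ (see \cite{EoM}); this includes the arcsine law. We know of no earlier result for $p+q\geq 2$ apart from the uniform case $p=q=1$. That range contains the semicircle law, which is an affine image of $\Beta(\frac32,\frac32)$, and the laws of all order statistics of a uniform sample.

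The second family consists of the uniform laws on the Euclidean balls of $\R^d$. In 1975, Kudina \cite{Kud} proved that they are indecomposable for $d\geq 3$. To our knowledge, the case $d=2$ has remained open.

Here we settle the case of the disc, and we decide decomposability for every beta law that is symmetric, has a bounded density, or satisfies $p+q=2$.

\subsection{Summary of results}

Our first result is a construction.

\begin{thma}[Theorem \ref{thm: construction}]
Let $p,q\geq 1$. For every $n\geq 1$, the law $\Beta(p,q)$ is a convolution of $n+1$ nondegenerate laws, $n$ of which may be taken to have arbitrarily short supports.
\end{thma}

When $p,q>1$, the proof allows certain rational weights. It therefore also applies to Kesten--McKay and Marchenko--Pastur laws (Example \ref{example: laws}).

The model for the construction is the binary expansion of a uniform variable. In the upper half-plane, the Laplace transform of the beta density has the form $U(1-e^{-\Psi})$, where $U$ has no large zeros. For even $k$, the function $1+e^{-\Psi/k}$ divides $1-e^{-\Psi}$ and selects every $k$-th zero. We correct this function to an entire one by a Cauchy integral, as in a scalar Riemann--Hilbert problem. The sign of $\Im\Psi$ on the real axis then shows that the result is the transform of a positive measure. A separate argument proves that the complementary factor is positive when $k$ is large.

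In the other direction, an unbounded beta density can have only a limited number of factors.

\begin{thmb}[Theorem \ref{thm: bound}]
Let $p<1$. If $\Beta(p,q)$ is a convolution of $n\geq 2$ nondegenerate laws, then $(n-1)p+q>n$.
\end{thmb}

For $n=2$, the weak inequality $p+q\geq 2$ is the known result quoted above. Theorems A and B together give the following.

\begin{thmc}[Corollary \ref{cor: classification}]
The law $\Beta(p,q)$ is a convolution of arbitrarily many nondegenerate laws if and only if $\min(p,q)\geq 1$. The law $\Beta(p,p)$ is decomposable if and only if $p\geq 1$. The only decomposable beta law with $p+q\leq 2$ is the uniform law.
\end{thmc}

This is not a complete list of the decomposable beta laws. When $\min(p,q)<1$ and $p+q>2$, we bound the number of factors, but we do not decide whether a decomposition exists.

To prove Theorem B, we pair the right end of one factor with the left end of the other. Their joint contribution lands in the interior of the support, where positivity prevents any other term from cancelling it. The idea of pairing opposite ends comes from the discrete problem of Krasner and Ranulac \cite{KR}. We use it in a scaling limit (Lemma \ref{lem: overlap}), and the same lemma applies in the plane.

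\begin{thmd}[Theorem \ref{thm: disc}]
The uniform law on a disc is indecomposable. Hence the uniform law on a ball in $\R^d$ is decomposable if and only if $d=1$.
\end{thmd}

\subsection{Organization of the paper}

Section \ref{sec: prelim} collects the results that we quote and introduces the function $\Psi$.

In Section \ref{sec: short}, we construct the factors with short support.

In Section \ref{sec: cofactor}, we study the complementary factor and prove Theorem A.

In Section \ref{sec: scaling}, we prove two lemmas on scaling limits.

In Section \ref{sec: unbounded}, we prove Theorems B and C.

In Section \ref{sec: disc}, we prove Theorem D.

\section{Preliminaries}\label{sec: prelim}

\subsection{Laplace transforms and factors of laws}

We write $\widehat\mu(w)=\int e^{-wx}\mu(dx)$ for the Laplace transform of a measure, function or distribution, and $\|\mu\|$ for the total variation norm. For a test function $\varphi$ supported in $[x_1,x_2]$, we put $\check\varphi(w)=\int e^{wx}\varphi(x)\,dx$. For every $M$,
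\begin{equation}\label{eq: test}
\check\varphi(w)=O\big((1+|w|)^{-M}\max(e^{x_1\Re w},e^{x_2\Re w})\big).
\end{equation}

\begin{pro}[Paley--Wiener--Schwartz, {\cite[Theorem 7.3.1]{Hor}}]\label{pro: PW}
Let $G$ be entire, with $|G(w)|\leq C(1+|w|)^M(1+e^{-a\Re w})$ for some $a,C,M\geq 0$. Then $G=\widehat\mu$ for a distribution $\mu$ supported in $[0,a]$, and
\begin{equation}\label{eq: inversion}
\langle\mu,\varphi\rangle=\frac1{2\pi i}\int_{-i\infty}^{i\infty}G(w)\check\varphi(w)\,dw .
\end{equation}
\end{pro}

\begin{pro}[{\cite{Tit}, \cite[Lecture 17]{Lev}}]\label{pro: zeros}
Let $\mu$ be a law whose support has convex hull $[0,a]$. The number of zeros of $\widehat\mu$ in $|w|\leq t$, counted with multiplicity, is $at/\pi+o(t)$.
\end{pro}

\begin{pro}[{\cite[Section XIII.1]{Fel}}]\label{pro: continuity}
Let $m_j$ be positive measures on $[0,\infty)$ such that the sequence $\widehat m_j(\lambda)$ is bounded for each $\lambda>0$. Then $m_j\to m$ vaguely if and only if $\widehat m_j(\lambda)\to\widehat m(\lambda)$ for all $\lambda>0$.
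\end{pro}

\begin{pro}[Kudina \cite{Kud}]\label{pro: Kudina}
Let $d\geq 2$. Every convolution factor of a rotation invariant law on $\R^d$ with bounded support is invariant under rotations about some point. For $d\geq 3$, the uniform law on a ball is indecomposable.
\end{pro}

\subsection{The phase function}\label{subsec: phase}

Let $p,q>0$. Let $\omega$ be a real rational function which has only real poles and is finite and positive on $[0,1]$. We put
\[
f(x)=x^{p-1}(1-x)^{q-1}\omega(x)\mathbf 1_{(0,1)}(x),\qquad F=\widehat f,\qquad c_0=\log\frac{\omega(0)\Gamma(p)}{\omega(1)\Gamma(q)}.
\]
The reflection $f^*(x)=f(1-x)$ has the same form, with $p$ and $q$ exchanged. We mark the objects attached to $f^*$ with a star. In the closed upper half-plane we always take $0\leq\arg z\leq\pi$.

For $\omega=1$, the next lemma restates the classical asymptotics of Kummer's function.

\begin{lem}\label{lem: phase}
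There are $R\geq 1$ and functions $U,\Psi$, holomorphic near $\{\Im z\geq 0,\ |z|\geq R\}$, such that $U$ has no zeros there, $F=U\,(1-e^{-\Psi})$, and
\begin{align*}
U(z)&=\omega(0)\Gamma(p)z^{-p}\big(1+O(1/|z|)\big),\\
\Psi(z)&=z+(q-p)\log z+c_0-i\pi(q-1)+O(1/|z|),\qquad \Psi'(z)=1+O(1/|z|).
\end{align*}
Moreover, the following hold.
\begin{enumerate}
\item $\Psi^*(z)=-\overline{\Psi(-\bar z)}$.
\item If $p=1$ and $\omega=1$, then $\Psi$ is real on $(-\infty,-R]$.
\end{enumerate}
\end{lem}

\begin{proof}
Continue $f$ analytically from $(0,1)$ to the lower half-plane. For $-\pi/4\leq\arg z\leq 5\pi/4$, choose $\theta\in[\pi/8,7\pi/8]$ with $|\arg z-\theta|\leq 3\pi/8$, and put
\[
U(z)=\int_0^{\infty e^{-i\theta}}e^{-zx}f(x)\,dx,\qquad
V(z)=-\int_0^{\infty e^{-i\theta}}e^{-zy}f(1+y)\,dy .
\]
By Cauchy's theorem, these do not depend on $\theta$, and $F=U+e^{-z}V$. Watson's lemma gives, uniformly in this sector, the stated formula for $U$ and
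\[
V(z)=\omega(1)\Gamma(q)e^{i\pi q}z^{-q}\big(1+O(1/|z|)\big).
\]
For large $|z|$, define $\Psi$ by $e^{-\Psi}=-e^{-z}V/U$, taking the branch with the stated expansion. The formula for $\Psi'$ follows from Cauchy's estimates.

A change of variables gives $U^*(z)=\overline{V(-\bar z)}$ and $V^*(z)=\overline{U(-\bar z)}$. So the two sides of (1) differ by a constant in $2\pi i\mathbb Z$, and their expansions show that it is zero.

If $p=1$ and $\omega=1$, then $V(z)=\Gamma(q)e^{i\pi q}z^{-q}$ exactly. Hence $V$, $U=F-e^{-z}V$ and $e^{-\Psi}$ are real on $(-\infty,-R]$. On this ray $\Im\Psi$ is continuous, lies in $\pi\mathbb Z$ and tends to $0$, which proves (2).
\end{proof}

\section{Factors with short support}\label{sec: short}

In this section we assume the following.

\begin{condition}\label{cond}
We have $1\leq p\leq q$ and $q>1$. If $p=1$, then $\omega=1$.
\end{condition}

Along the real axis, $\Im\Psi(u)$ tends to $-\pi(q-1)$ as $u\to+\infty$ and to $-\pi(p-1)$ as $u\to-\infty$. We enlarge $R$, and use Lemma \ref{lem: phase}(2) when $p=1$, to obtain
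\begin{equation}\label{eq: sign}
-C\leq \Im\Psi(u)\leq 0\quad(u\in\R,\ |u|\geq R),\qquad \Im\Psi(u)\leq-\tfrac{\pi}{2}(q-1)\quad(u\geq R).
\end{equation}

Let $k$ be a large even integer. Constants are independent of $k$ unless we say otherwise. We put
\[
\alpha=\frac{p-1}k,\qquad\beta=\frac{q-1}k,\qquad\tau=\frac{(q-p)\log k+c_0}k,\qquad \Phi(w)=\frac{\Psi(kw)}k .
\]
On $D=\{\Im w\geq 0,\ |w|\geq R/k\}$, Lemma \ref{lem: phase} gives
\begin{equation}\label{eq: Phi}
\Phi(w)=w+\tau+(\beta-\alpha)\log w-i\pi\beta+O\Big(\frac1{k^2|w|}\Big),\qquad \Phi'(w)=1+O\Big(\frac1{k|w|}\Big).
\end{equation}

\begin{lem}\label{lem: entire}
For large $k$ there is an entire function $G_k$, positive on $\R$, with the following properties.
\begin{enumerate}
\item On each bounded set, $G_k(w)=1+e^{-\tau-w}+O(1/k)$.
\item For each fixed $\delta>0$, uniformly for $\Im w\geq 0$ and $|w|\geq\delta$,
\[
G_k(w)=e^{g(w)}w^{-\alpha}\big(1+e^{-\Phi(w)}\big),\qquad g(w)=O(1/k).
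\]
For $t\geq 2$ we also have $g(it)=O\big(\frac{\log t}{kt}\big)$.
\end{enumerate}
\end{lem}

\begin{proof}
Put $P(w)=w^{-\alpha}(1+e^{-\Phi(w)})$. We claim that for real $u$ with $|u|\geq\frac12$,
\begin{equation}\label{eq: arg}
\arg P(u)=O\Big(\frac1{k|u|}\Big),\qquad \frac{d}{du}\arg P(u)=O(1/k).
\end{equation}
Note that $\Im\Phi(u)=O(1/k)$. For $u>0$, the first estimate holds because $e^{-\Phi(u)}=O(e^{-u/2})$. For $u<0$, write $P=u^{-\alpha}e^{-\Phi}(1+e^{\Phi})$. By \eqref{eq: Phi}, the argument of $u^{-\alpha}e^{-\Phi}$ is $O(1/(k^2|u|))$, and $e^{\Phi(u)}=O(e^{-|u|/2})$. The second estimate follows from $P'/P=-\alpha/u-\Phi'/(1+e^{\Phi})$.

Fix a smooth real function $\chi$ which is $0$ on $[-\frac12,\frac12]$ and $1$ outside $(-1,1)$. Put $b=-\chi\arg P$ and
\[
g_0(w)=\frac1\pi\int_\R\frac{b(u)}{u-w}\,du\qquad(\Im w>0).
\]
Since $b$ is Lipschitz, $g_0$ extends continuously to $\R$, where $\Im g_0=b$. Moreover $g_0=O(1/k)$ uniformly. To see this, use the Cauchy--Schwarz inequality on $|u-\Re w|\geq 1$, and write $b(u)=b(\Re w)+O(|u-\Re w|/k)$ on the remaining interval. The first estimate in \eqref{eq: arg} also gives $g_0(it)=O(\frac{\log t}{kt})$ for $t\geq 2$.

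The function $Q=e^{g_0}P$ is real for real $u$ with $|u|\geq 1$. By reflection it extends holomorphically to $|w|>1$. For $|w|\leq 3$, the function $1+e^{-\tau-w}$ is bounded away from zero. So \eqref{eq: Phi} shows that on the annulus $1<|w|<3$,
\[
Q(w)=(1+e^{-\tau-w})e^{a(w)},\qquad a(w)=O(1/k),
\]
where $a$ is holomorphic and has real Laurent coefficients. Write $a=a_++a_-$, where $a_-$ collects the negative powers. Then $a_+=O(1/k)$ for $|w|\leq 2$, and $a_-=O(1/(k|w|))$ for $|w|\geq 2$.

Define $G_k=Qe^{-a_-}$ for $|w|>1$, and $G_k=(1+e^{-\tau-w})e^{a_+}$ for $|w|<3$. The definitions agree on the annulus, so $G_k$ is entire. For $|w|\geq 2$, property (2) holds with $g=g_0-a_-$. Property (1) follows from the two definitions. For $\delta\leq|w|\leq 2$, both $G_k$ and $P$ equal $1+e^{-\tau-w}+O(1/k)$, so (2) holds there too. Finally, $G_k$ is real and has no zeros on $\R$, and $G_k(0)>0$.
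\end{proof}

\begin{pro}\label{pro: short factor}
For large $k$, the function $G_k$ is the Laplace transform of a finite positive measure $\mu_k$ with support $[0,1]$.
\end{pro}

\begin{proof}
Since $0\leq\alpha\leq\beta$, Lemma \ref{lem: entire} gives $|G_k(w)|\leq C(1+e^{-\Re w})$. By Proposition \ref{pro: PW}, $G_k$ is the transform of a real distribution $\mu_k$ supported in $[0,1]$.

We first compute $\mu_k$ on $(0,1)$. Put $r=R/k$. On $D$, write $G_k=A+B$, where
\[
A=\frac{G_k}{1+e^{-\Phi}},\qquad B=Ae^{-\Phi}.
\]
For $r\leq|w|\leq 2$ we have $\Phi(w)=w+o(1)$ as $k\to\infty$. Together with Lemma \ref{lem: entire}, this shows that $A$ and $e^wB$ are holomorphic and bounded on $D$.

Let $\varphi$ be a real test function supported in $(0,1)$. By \eqref{eq: inversion},
\[
\pi\langle\mu_k,\varphi\rangle=\Im\Big(\int_0^{ir}G_k\check\varphi\,dw+\int_{ir}^{i\infty}A\check\varphi\,dw+\int_{ir}^{i\infty}B\check\varphi\,dw\Big).
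\]
By \eqref{eq: test}, we may deform the second path so that it follows the circle $|w|=r$ to $-r$ and then the real axis to $-\infty$. Likewise we deform the third path through $r$ to $+\infty$. On the real axis $\Im B=-\Im A$. Hence $\mu_k$ has on $(0,1)$ a density $m$ given by
\[
\pi m(x)=-\int_{|u|\geq r}e^{ux}\Im A(u)\,du+\Im\Big(\int_0^{ir}e^{wx}G_k\,dw+\int_{ir}^{-r}e^{wx}A\,dw+\int_{ir}^{r}e^{wx}B\,dw\Big).
\]

On $|w|=r$ we have $\Phi=O(1/k)$, so $A$ and $B$ both equal $G_k/2+O(1/k)$ there. If we replace them by $G_k/2$, the expression in parentheses becomes
\[
\frac12\int_0^{-r}e^{ux}G_k(u)\,du+\frac12\int_0^re^{ux}G_k(u)\,du,
\]
which is real. So the second term of $\pi m(x)$ is $O(r/k)=O(1/k^2)$. For the first term, we have
\[
-\Im A(u)=\frac{G_k(u)\,|e^{-\Phi(u)}|}{|1+e^{-\Phi(u)}|^2}\,\sin\big(-\Im\Phi(u)\big).
\]
By \eqref{eq: sign}, this is nonnegative for all $|u|\geq r$, and it is at least $c/k$ on $[1,2]$ for some $c>0$. Thus $m>0$ on $(0,1)$ when $k$ is large.

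It remains to examine the endpoints. Let $M$ be the primitive of $\mu_k$ which vanishes on $(-\infty,0)$. It is a locally square integrable function, because $G_k(1+it)/(1+it)$ is in $L^2$. It is increasing on $(0,1)$ and equals $G_k(0)$ on $(1,\infty)$. As $u\to+\infty$,
\begin{align*}
G_k(u)&=u\int_0^\infty e^{-ux}M(x)\,dx\longrightarrow M(0+),\\
e^{-u}G_k(-u)&=u\int_{-\infty}^1e^{-u(1-x)}\big(G_k(0)-M(x)\big)\,dx\longrightarrow G_k(0)-M(1-).
\end{align*}
Both limits are nonnegative, since $G_k>0$ on $\R$. Therefore $M$ is nondecreasing on $\R$.
\end{proof}

\section{Positivity of the complementary factor}\label{sec: cofactor}

Fix $n\geq 1$, and put $N=2^n$ and
\[
S(y)=1+y+\dots+y^{N-1}=\prod_{j=0}^{n-1}\big(1+y^{2^j}\big).
\]
Assume Condition \ref{cond}. For a large multiple $k$ of $N$, we define
\[
G(w)=\prod_{j=0}^{n-1}G_{k/2^j}(2^jw).
\]
By Proposition \ref{pro: short factor}, $G=\widehat\mu$, where $\mu$ is a convolution of $n$ positive measures with supports $[0,2^j]$.

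Replacing $(k,w)$ by $(k/2^j,2^jw)$ multiplies $\alpha$ and $\Phi(w)$ by $2^j$, and changes $\tau$ to $2^j\tau+O(1/k)$. With $\sigma=(N-1)(p-1)/k$, Lemma \ref{lem: entire} therefore gives, as $k\to\infty$,
\begin{align}
G(w)&\longrightarrow S(e^{-w})&&\text{locally uniformly},\label{eq: G1}\\
G(w)&=(1+o(1))\,w^{-\sigma}S\big(e^{-\Phi(w)}\big)&&\text{uniformly for }\Im w\geq 0,\ |w|\geq 1/N.\label{eq: G2}
\end{align}
We put $f_k(x)=f(x/k)$. Its transform is $kF(kw)$.

\begin{lem}\label{lem: quotient}
For large $k$ there is a real function $h\in L^2$, supported in $[0,k-N+1]$, such that $\mu*h=f_k$.
\end{lem}

\begin{proof}
Put $H(w)=kF(kw)/G(w)$. By \eqref{eq: G1}, $G$ has no zeros in $|w|\leq 2/N$. For $\Im w\geq 0$ and $|w|\geq 1/N$, we have
\[
H(w)=(1+o(1))\,kU(kw)\,w^{\sigma}\,\frac{1-e^{-k\Phi(w)}}{S(e^{-\Phi(w)})}.
\]
Since $N$ divides $k$, the last quotient is a polynomial of degree $k-N+1$ in $e^{-\Phi}$. Also $|e^{-\Phi(w)}|\leq Ce^{-\Re w}$ in this region. As $H(\bar w)=\overline{H(w)}$, it follows that $H$ is entire and
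\[
|H(w)|\leq C_k(1+|w|)^{-3/4}\big(1+e^{-(k-N+1)\Re w}\big),
\]
where $C_k$ depends on $k$. Now apply Proposition \ref{pro: PW} and Plancherel's theorem.
\end{proof}

We show that $h\geq 0$ by working inward from each endpoint. The next lemma will be applied to both $f$ and $f^*$, so it does not assume $p\leq q$.

\begin{lem}\label{lem: p greater}
Let $f$ be as in Section \ref{subsec: phase}, with $p>1$ and $q\geq 1$. Suppose that for each large multiple $k$ of $N$ we have an entire function $G$, real on $\R$, and a real compactly supported $h\in L^2$ with $G(w)\widehat h(w)=kF(kw)$. If \eqref{eq: G1} and \eqref{eq: G2} hold, then $h$ is continuous and positive on $(0,k/2]$ for all large $k$.
\end{lem}

\begin{proof}
Let $0<x\leq k/2$ and $\lambda=(q-p)x/k$. Both $\lambda$ and $\lambda\log(k/x)$ are bounded. Consider the contour $\gamma$ given by
\[
v(t)=T-\lambda\log(1+|t|)+it,\qquad t\in\R .
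\]
If $T$ is large, then $|v|\geq R$ and $\frac12\leq|v|/(1+|t|)\leq 2T$ on $\gamma$. For $t\geq 0$, Lemma \ref{lem: phase} gives
\[
x\Re\Phi(v/x)=\Re v+\lambda\log(k|v|/x)+O(1)=T+O(\log T).
\]
So we can fix $T$, independent of $k$ and $x$, such that
\begin{equation}\label{eq: contour}
1\leq x\Re\Phi(v/x)\leq 2T\qquad(t\geq 0).
\end{equation}
All estimates for $t\leq 0$ follow by conjugation.

Put $E(v)=e^v(k/x)^pF(kv/x)$ and $s=\min(p,\frac{p+q}2)>1$. By \eqref{eq: contour}, we have $|e^{-k\Phi(v/x)}|\leq e^{-k/x}\leq 1$. Hence
\begin{equation}\label{eq: dominate}
|E(v)|\leq C(1+|t|)^{-p-\lambda}\leq C(1+|t|)^{-s}\quad\text{on }\gamma .
\end{equation}
When $t\geq 0$ and $|v/x|\geq 1/N$, the identity $S(y)=(1-y^N)/(1-y)$ and \eqref{eq: G2} give
\begin{equation}\label{eq: inverse}
\frac1{|G(v/x)|}\leq\frac{C|v/x|^{\sigma}}{|1-e^{-N\Phi(v/x)}|}\leq\frac{C|v/x|^{\sigma}}{1-e^{-N/x}} .
\end{equation}
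When $|v/x|\leq 2/N$, the left side is bounded, by \eqref{eq: G1}. We take $k$ so large that $\sigma<(s-1)/2$.

Apply \eqref{eq: inversion} to $h$ and to test functions supported near $x$. By \eqref{eq: test}, the path can be moved to $\gamma/x$. The estimates above then justify Fubini's theorem. So $h$ is continuous near $x$, and
\[
I:=(k/x)^{p-1}h(x)=\frac1{2\pi i}\int_\gamma\frac{E(v)}{G(v/x)}\,dv .
\]
The same argument for $f_k$ gives
\begin{equation}\label{eq: main term}
\frac1{2\pi i}\int_\gamma E(v)\,dv=(1-x/k)^{q-1}\omega(x/k)\geq c>0 .
\end{equation}

Suppose that the lemma fails. Then $I\leq 0$ along a sequence with $k\to\infty$ and $x\to x_\infty\in[0,\infty]$. If $x_\infty<\infty$, then $\lambda\to 0$, and for fixed $t$ we have $v\to T+it$ and $E(v)-\omega(0)\Gamma(p)e^vv^{-p}\to 0$. We distinguish three cases.

\emph{Case 1: $x_\infty=0$.} By \eqref{eq: G2} and \eqref{eq: contour}, $x^\sigma/G(v/x)=(1+o(1))v^\sigma$ uniformly on $\gamma$. Dominated convergence gives $x^\sigma I\to\omega(0)>0$.

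\emph{Case 2: $0<x_\infty<\infty$.} By dominated convergence, $I$ tends to
\begin{multline*}
\frac{\omega(0)\Gamma(p)}{2\pi i}\int_{T-i\infty}^{T+i\infty}e^vv^{-p}\,\frac{1-e^{-v/x_\infty}}{1-e^{-Nv/x_\infty}}\,dv\\
=\omega(0)\sum_{j\geq 0}\Big[\Big(1-\frac{jN}{x_\infty}\Big)_+^{p-1}-\Big(1-\frac{jN+1}{x_\infty}\Big)_+^{p-1}\Big].
\end{multline*}
Every term is nonnegative, and the first is positive.

\emph{Case 3: $x_\infty=\infty$.} For $|t|\leq x/N$, the function $1/G(v/x)$ is bounded, and it tends to $1/N$ for fixed $t$. For $t\geq x/N$, the derivative of $\vartheta(t)=\Im\Phi(v/x)$ is $(1+o(1))/x$. By \eqref{eq: contour},
\[
|1-e^{-N\Phi(v/x)}|\geq c\big(x^{-1}+|\sin(N\vartheta(t)/2)|\big).
\]
So the integral of $|1-e^{-N\Phi(v/x)}|^{-1}$ over each interval $jx/N\leq t\leq(j+1)x/N$, $j\geq 1$, is $O(x\log x)$. By \eqref{eq: dominate} and \eqref{eq: inverse}, the range $|t|\geq x/N$ contributes to $I$ at most
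\[
C\sum_{j\geq 1}(jx)^{\sigma-s}\,x\log x=o(1).
\]
Thus $NI$ differs from the integral \eqref{eq: main term} by $o(1)$.

In each case $I>0$ eventually, which is a contradiction.
\end{proof}

When $p=1$, the limit in Case 2 vanishes on whole intervals, so a finer argument is needed. Positivity now comes from the fact that $\tau$ exceeds the errors by a factor of order $\log k$.

\begin{lem}\label{lem: p equal}
Assume Condition \ref{cond} with $p=1$. For large $k$, the function $h$ of Lemma \ref{lem: quotient} is positive almost everywhere on $[0,k/2]$.
\end{lem}

\begin{proof}
Here $\alpha=0$ and $\tau\sim(q-1)k^{-1}\log k$. Let $\zeta$ be a gamma variable of shape $\beta$ and scale $1$, and let $\rho_0$ be $e^{-\tau}$ times the law of $1-\zeta$. Then $\widehat\rho_0(it)=e^{-\tau-it}(1-it)^{-\beta}$. By \eqref{eq: Phi}, this equals $e^{-\Phi(it)}+O(1/(kt))$ for $t\geq 2$. Using Lemma \ref{lem: entire}(1) for $|t|\leq 2$ and Lemma \ref{lem: entire}(2) otherwise, we obtain
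\[
G(it)-S\big(\widehat\rho_0(it)\big)=O\Big(\frac{\log(2+|t|)}{k(1+|t|)}\Big),\qquad t\in\R .
\]
So $\mu-\sum_{l=0}^{N-1}\rho_0^{*l}$ is a function of $L^2$ norm $O(1/k)$. It is supported in $(-\infty,N-1]$. Its total variation on $(-\infty,0)$ is $O(1/k)$, because $\rho_0((-\infty,0))\leq\E\zeta=\beta$. Hence its total variation on $\R$ is $O(1/k)$.

Let $\rho$ be the restriction of $\rho_0$ to $[0,1]$, so that $\|\rho\|\leq e^{-\tau}$ and $\|\rho-\rho_0\|\leq\beta$. Put
\[
\eta=\delta_0-\rho^{*N}-\mu*(\delta_0-\rho),\qquad \Lambda=\sum_{j\geq 0}\rho^{*Nj},\qquad d=f_k-\rho*f_k .
\]
All three are supported in $[0,\infty)$. We have $\|\eta\|=O(1/k)$ and $\|\Lambda\|=O(1/\tau)$, so $\|\Lambda*\eta\|\leq\frac12$ for large $k$. Convolving $\mu*h=f_k$ with $\Lambda*(\delta_0-\rho)$ gives
\begin{equation}\label{eq: renewal}
h=\Lambda*d+\Lambda*\eta*h .
\end{equation}

On $(0,k/2]$ we have $2^{1-q}\leq f_k\leq 1$ and $\rho*f_k\leq e^{-\tau}(1+C/k)f_k$. Hence $d\geq c\tau$ there, for some $c>0$. On the same interval, it follows that
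\[
0\leq\Lambda*d\leq\sum_{j\geq 0}\rho^{*j}*d=f_k\leq 1 .
\]
Solving \eqref{eq: renewal} by a Neumann series shows that $|h|\leq 2$ almost everywhere on $[0,k/2]$. Substituting this back into \eqref{eq: renewal}, we find
\[
h(x)\geq\big(c\tau-2\|\eta\|\big)\,\Lambda([0,x])>0
\]
for almost every $x\in[0,k/2]$.
\end{proof}

\begin{mythm}\label{thm: construction}
Let $f$ be as in Section \ref{subsec: phase}, with $p,q\geq 1$, and with $\omega=1$ if $\min(p,q)=1$. Let $n\geq 1$ and $\varepsilon>0$. Then the law with density proportional to $f$ is a convolution of $n+1$ nondegenerate laws, $n$ of which are supported in intervals of length less than $\varepsilon$.
\end{mythm}

\begin{proof}
If $p=q=1$, split off $n$ sufficiently late binary digits of a uniform variable. Otherwise, after a reflection, we may assume Condition \ref{cond}. Take $\mu$ and $h$ as in Lemma \ref{lem: quotient}. By Lemma \ref{lem: p greater} or Lemma \ref{lem: p equal}, $h\geq 0$ on $[0,k/2]$ for large $k$.

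For the other half, put $h^*(x)=h(k-N+1-x)$ and
\[
G^*(w)=e^{-(N-1)w}G(-w)=e^{-(N-1)w}\,\overline{G(-\bar w)} .
\]
Then $G^*(w)\widehat{h^*}(w)=kF^*(kw)$, and $G^*$ satisfies \eqref{eq: G1}. By \eqref{eq: G2} and Lemma \ref{lem: phase}(1), for $\Im w\geq 0$ and $|w|\geq 1/N$ we have
\[
G^*(w)=(1+o(1))\,w^{-\sigma}e^{i\pi\sigma}e^{(N-1)(\Phi^*(w)-w)}S\big(e^{-\Phi^*(w)}\big).
\]
In this region $\Phi^*(w)-w=(\alpha-\beta)\log w-i\pi\alpha+o(1)$. Since $\sigma=(N-1)\alpha$, we get
\[
G^*(w)=(1+o(1))\,w^{-(N-1)\beta}S\big(e^{-\Phi^*(w)}\big),
\]
which is \eqref{eq: G2} for $f^*$. As $q>1$, Lemma \ref{lem: p greater} applies to $f^*$ and gives $h^*\geq 0$ on $[0,k/2]$. Thus $h\geq 0$ almost everywhere.

So $f_k=\mu*h$ is a convolution of $n+1$ finite positive measures, none of which is a multiple of a point mass. We normalize them and rescale by $1/k$. The factors coming from $\mu$ then have supports of length less than $N/k$.
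\end{proof}

\begin{myeg}\label{example: laws}
Take $p=q=\frac32$. After an affine change of variable, Theorem \ref{thm: construction} applies to the following laws.
\begin{enumerate}
\item The semicircle law, with density proportional to $\sqrt{4-x^2}$.
\item The Kesten--McKay law of degree $d\geq 3$, with density proportional to $\sqrt{4(d-1)-x^2}/(d^2-x^2)$.
\item The Marchenko--Pastur law of ratio less than $1$, with density proportional to $\sqrt{(x_+-x)(x-x_-)}/x$, where $0<x_-<x_+$.
\end{enumerate}
Each of them is therefore a classical convolution of arbitrarily many nondegenerate laws.
\end{myeg}

\section{Scaling limits at an endpoint}\label{sec: scaling}

We now turn to obstructions. For $p>0$, let $J_p$ be the measure on $[0,\infty)$ with density $x^{p-1}/\Gamma(p)$. Then $\widehat J_p(\lambda)=\lambda^{-p}$.

\begin{lem}\label{lem: scaling}
Let $\xi_1,\dots,\xi_n$ be nonnegative random variables, and put $L_j(u)=\E e^{-u\xi_j}$. Suppose that $\prod_jL_j(u)\sim Cu^{-p}$ as $u\to\infty$, where $C,p>0$. Let $m_{j,u}$ be the law of $u\xi_j$ divided by $L_j(u)$. Then, along some sequence $u\to\infty$, each $m_{j,u}$ converges vaguely to a measure $m_j$, the transforms converge on $(0,\infty)$, and $m_1*\dots*m_n=J_p$.
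\end{lem}

\begin{proof}
We have $\widehat m_{j,u}(\lambda)=L_j(\lambda u)/L_j(u)$, and the product of these numbers tends to $\lambda^{-p}$. They are all at most $1$ if $\lambda\geq 1$, and all at least $1$ if $\lambda\leq 1$. So each is bounded for fixed $\lambda>0$. The claim follows from Helly's selection theorem and Proposition \ref{pro: continuity}.
\end{proof}

\begin{lem}\label{lem: overlap}
Let $0<p<1$, and let $m,m'$ be positive Radon measures on $[0,\infty)$ with $m*m'=J_p$. Let
\[
K(s)=\frac1{\Gamma(1-p)}\int_{[0,s)}(s-t)^{-p}\,m'(dt)
\]
be the density of $m'*J_{1-p}$. Suppose that $\int K(s+x)\,m(ds)\leq C<\infty$ for almost every $x>0$. Then $m(\{0\})>0$ and $C\geq 1$.
\end{lem}

\begin{proof}
Put $M(s)=m([0,s])$. For $s>0$ we have
\[
M(s)\,m'([0,s))\geq J_p([0,s))=\frac{s^p}{\Gamma(p+1)},\qquad K(s)\geq\frac{s^{-p}\,m'([0,s))}{\Gamma(1-p)} .
\]
So $M(s)>0$, and $K(s)\geq c/M(s)$ for some $c>0$. Let $x$ decrease to $0$ in the hypothesis. Monotone convergence gives
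\[
\int_{(0,1]}\frac{m(ds)}{M(s)}<\infty .
\]
If $m(\{0\})=0$, then the same integral over $(0,t]$ is at least $1$ for every $t>0$. This is impossible for a convergent integral, so $m(\{0\})>0$.

The hypothesis now gives $K\leq C/m(\{0\})$ almost everywhere. Since $m*m'*J_{1-p}=J_1$, we have $1=(m*K)(t)\leq CM(t)/m(\{0\})$ for almost every $t>0$. Letting $t\to 0$ gives $C\geq 1$.
\end{proof}

\section{Beta laws with unbounded density}\label{sec: unbounded}

In this section $\omega=1$. Suppose that $Z=X+Y$ has law $\Beta(p,q)$, where $X$ and $Y$ are independent and nonconstant. After a translation, the convex hulls of their supports are $[0,a]$ and $[0,1-a]$, with $0<a<1$. We put
\[
L(w)=\E e^{-wX},\qquad L^*(w)=\E e^{-w(a-X)}=e^{-aw}L(-w).
\]
The location of the zeros of $F$ links the behaviour of $X$ at its two ends.

\begin{lem}\label{lem: two ends}
As $u\to+\infty$, we have $L^*(u)\sim e^{-ac_0}u^{-a(q-p)}L(u)$.
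\end{lem}

\begin{proof}
All sums below run over the zeros $z$ of $L$, with multiplicity and with conjugate zeros grouped together. These are non-real zeros of $F$. Large zeros of $F$ in the upper half-plane satisfy $\Re\Psi=0$. So, as $|z|\to\infty$,
\begin{equation}\label{eq: zero location}
\Re z=-(q-p)\log|z|-c_0+o(1).
\end{equation}
By Proposition \ref{pro: zeros}, the series $\sum\Re(1/z)$ converges absolutely. Hadamard's theorem then gives $L(w)=e^{cw}\prod(1-w/z)$ with $c$ real.

Subtracting the logarithmic derivatives of $L$ at $u$ and $-u$, we find
\[
\sum\frac{2u}{u^2-z^2}=a+(\log L)'(u)+(\log L^*)'(u).
\]
The transforms of $X$ and $Y$ are nonincreasing on $\R$, and their product is proportional to $F$. Hence $0\geq(\log L)'(u)\geq(\log F)'(u)=O(1/u)$. The same argument applies to $L^*$. Since $u^2-z^2=u^2+|z|^2-2z\Re z$, it follows from \eqref{eq: zero location} and Proposition \ref{pro: zeros} that
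\[
W:=\sum\frac{2u}{u^2+|z|^2}=a+O\Big(\frac{\log u}u\Big).
\]

Next, the product formula gives
\[
\log\frac{L^*(u)}{L(u)}=-(a+2c)u+\sum\operatorname{artanh}\frac{2u\Re z}{u^2+|z|^2}.
\]
The arguments of $\operatorname{artanh}$ are uniformly $O(u^{-1}\log u)$, and their absolute values have sum $O(\log u)$. So we may drop $\operatorname{artanh}$ at a cost of $o(1)$. By \eqref{eq: zero location}, the sum then equals
\[
-\big((q-p)\log u+c_0\big)W-(q-p)\sum\frac{2u\log(|z|/u)}{u^2+|z|^2}+o(1).
\]
By Proposition \ref{pro: zeros} and partial integration, the last sum tends to
\[
\frac{2a}\pi\int_0^\infty\frac{\log y}{1+y^2}\,dy=0 .
\]
Thus
\[
\log\frac{L^*(u)}{L(u)}=-(a+2c)u-a(q-p)\log u-ac_0+o(1).
\]
The left side is $O(\log u)$, because $\E e^{-uZ}\leq L(u)\leq 1$ and $\E e^{-u(1-Z)}\leq L^*(u)\leq 1$. Therefore $a+2c=0$.
\end{proof}

\begin{pro}\label{pro: length}
We have $p+a(q-p)\geq 1$.
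\end{pro}

\begin{proof}
By Lemma \ref{lem: two ends}, there is $C>0$ such that
\begin{equation}\label{eq: cross}
L^*(u)\,\E e^{-uY}\sim Cu^{-p-a(q-p)} .
\end{equation}
Since $(a-X)+Y\geq|Z-a|$, the left side is at most $\E e^{-u|Z-a|}$. This is $O(1/u)$, because the density of $Z$ is bounded near the interior point $a$.
\end{proof}

\begin{mythm}\label{thm: bound}
Let $p<1$. If $\Beta(p,q)$ is a convolution of $n\geq 2$ nondegenerate laws, then $(n-1)p+q>n$.
\end{mythm}

\begin{proof}
Write $Z=X_1+\dots+X_n$ with independent summands, where the support of $X_j$ has convex hull $[0,a_j]$, $a_j>0$ and $\sum a_j=1$. Proposition \ref{pro: length} gives $p+a_j(q-p)\geq 1$ for each $j$. Summing over $j$, we get $(n-1)p+q\geq n$.

Suppose that equality holds. Then $a_j(q-p)=1-p$ for every $j$. Apply Lemma \ref{lem: scaling} to $X_1,\dots,X_n$. All limits below are taken along the resulting sequence.

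Fix $j$, and put $X=X_j$, $Y=Z-X_j$ and $a=a_j$. Let $m'=m_j$, and let $m$ be the convolution of the $m_l$ with $l\neq j$. By Proposition \ref{pro: continuity}, the law of $uY$ divided by $\E e^{-uY}$ converges vaguely to $m$. By Lemma \ref{lem: two ends},
\[
L^*(\lambda u)/L^*(u)\longrightarrow\lambda^{-(1-p)}\,\widehat{m'}(\lambda).
\]
So the law of $u(a-X)$ divided by $L^*(u)$ converges vaguely to $m'*J_{1-p}$. Let $K$ be the density of this measure.

Let $\psi\geq 0$ be continuous with compact support in $(0,\infty)$. Integrals of nonnegative continuous functions are lower semicontinuous under vague convergence. As $(a-X)-Y=a-Z$, we obtain
\[
\int\psi(x)\int K(s+x)\,m(ds)\,dx\leq\liminf\frac{\E\,\psi(u(a-Z))}{L^*(u)\,\E e^{-uY}}\leq C'\int\psi(x)\,dx .
\]
The last step uses \eqref{eq: cross}, whose exponent is now $-1$, and the boundedness of the density of $Z$ near $a$. The constant $C'$ does not depend on $\psi$.

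By Lemma \ref{lem: overlap}, $m$ has an atom at $0$. Hence so does every $m_l$ with $l\neq j$. Since $j$ was arbitrary and $n\geq 2$, all of $m_1,\dots,m_n$ have atoms at $0$. But their convolution $J_p$ has none.
\end{proof}

\begin{cor}\label{cor: classification}
The following hold.
\begin{enumerate}
\item $\Beta(p,q)$ is a convolution of arbitrarily many nondegenerate laws if and only if $\min(p,q)\geq 1$.
\item $\Beta(p,p)$ is decomposable if and only if $p\geq 1$.
\item If $p+q\leq 2$, then $\Beta(p,q)$ is decomposable if and only if $p=q=1$.
\end{enumerate}
\end{cor}

\begin{proof}
By reflection we may assume $p\leq q$. If $p\geq 1$, apply Theorem \ref{thm: construction}. If $p<1$, Theorem \ref{thm: bound} shows that a decomposition into $n\geq 2$ nondegenerate laws satisfies $n<(q-p)/(1-p)$. For $n=2$, this says that $p+q>2$.
\end{proof}

\section{Indecomposability of the uniform law on a disc}\label{sec: disc}

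In the plane, opposite ends of the two factors correspond to internal tangency of their outer circles. Here we need the second conclusion of Lemma \ref{lem: overlap}.

\begin{mythm}\label{thm: disc}
The uniform law on the unit disc of $\R^2$ is indecomposable. Hence the uniform law on a ball in $\R^d$ is decomposable if and only if $d=1$.
\end{mythm}

\begin{proof}
Suppose that $Z=X+Y$ is uniform on the unit disc, with $X$ and $Y$ independent and nonconstant. Translate $X$ and $Y$ to have mean zero. By Proposition \ref{pro: Kudina}, both are then invariant under rotations about the origin. Let $a$ and $b$ be the essential suprema of $|X|$ and $|Y|$. Then $a+b=1$, and we may assume $a\geq b>0$. Put
\[
\xi_1=a-|X|,\qquad\xi_2=b-|Y|,\qquad L_j(u)=\E e^{-u\xi_j}.
\]

Let $e$ be a unit vector, and let $I_0,I_1$ be the modified Bessel functions. As $u\to\infty$,
\[
\E e^{u\langle X,e\rangle}=\E I_0(u|X|)\sim\frac{e^{au}L_1(u)}{\sqrt{2\pi au}},
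\]
because for each $\delta>0$ the event $|X|\leq a-\delta$ contributes an exponentially small proportion. The corresponding formula holds for $Y$. On the other hand,
\[
\E e^{u\langle Z,e\rangle}=\frac{2I_1(u)}u\sim\frac{2e^u}{u\sqrt{2\pi u}} .
\]
Therefore
\begin{equation}\label{eq: outer}
L_1(u)L_2(u)\sim\sqrt{8\pi ab}\;u^{-1/2}.
\end{equation}
By Lemma \ref{lem: scaling}, along some sequence $u\to\infty$ we have $m_{1,u}\to m$ and $m_{2,u}\to m'$, where $m*m'=J_{1/2}$.

Given $|X|=r_1>0$ and $|Y|=r_2>0$, the angle between $X$ and $Y$ is uniform. So the conditional density of $|Z|^2$ at $\rho^2$ is
\[
\kappa(r_1,r_2,\rho)=\frac{\mathbf 1_{\{|r_1-r_2|<\rho<r_1+r_2\}}}{\pi\sqrt{\big((r_1+r_2)^2-\rho^2\big)\big(\rho^2-(r_1-r_2)^2\big)}} .
\]
Since $|Z|^2$ is uniform on $[0,1]$, we have
\begin{equation}\label{eq: density bound}
\E\,\kappa(|X|,|Y|,\rho)\leq 1
\end{equation}
for almost every $\rho\in(0,1)$. By Fatou's lemma the left side is lower semicontinuous in $\rho$, so \eqref{eq: density bound} holds for every $\rho\in(0,1)$.

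Suppose first that $a=b$, and take $\rho=1/u$. For large $u$, we have $\kappa\geq u/\pi$ on the event $\xi_1,\xi_2<1/u$. Hence
\[
1\geq\frac u\pi\,L_1(u)L_2(u)\,m_{1,u}([0,1))\,m_{2,u}([0,1)).
\]
Both $m([0,1))$ and $m'([0,1))$ are positive. So by \eqref{eq: outer} the right side tends to infinity, which is a contradiction.

Now suppose that $a>b$. Fix $x>0$ and take $\rho=a-b+x/u$. Uniformly on compact subsets of $\Omega=\{(s,t)\in[0,\infty)^2: t<s+x\}$, we have
\[
u^{-1/2}\,\kappa\Big(a-\frac su,\ b-\frac tu,\ \rho\Big)\longrightarrow\frac1{\pi\sqrt{8ab(a-b)}\,\sqrt{s+x-t}} .
\]
Insert a continuous cutoff with compact support in $\Omega$ into \eqref{eq: density bound}, pass to the limit using \eqref{eq: outer}, and then let the cutoff increase to $1$. This gives
\[
\frac1{\sqrt\pi}\iint_\Omega\frac{m(ds)\,m'(dt)}{\sqrt{s+x-t}}\leq\sqrt{a-b}\qquad\text{for all }x>0 .
\]
This is the hypothesis of Lemma \ref{lem: overlap} with $p=\frac12$ and $C=\sqrt{a-b}$. The lemma gives $a-b\geq 1$, which is impossible because $a+b=1$ and $b>0$.

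The last assertion now follows from Proposition \ref{pro: Kudina} and the decomposability of the uniform law on an interval.
\end{proof}

\end{document}
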